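\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zm}{\Z/m\Z}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\begin{document}

\title{A short proof of two exact solutions to\\
       Waring's problem for finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

Let $\F_q$ be the field with $q$ elements and let $k$ divide $q-1$. The
\emph{Waring number} $g(k,q)$ is the least $g$, if there is one, such that
every $a\in\F_q$ has a representation
$$
  a=x_1^k+\cdots+x_g^k \qquad (x_i\in\F_q).
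$$
Many bounds for $g(k,q)$ are known, but comparatively few exact values; see
\cite[Section~2]{PV1} for an overview. Winterhof and van de Woestijne \cite{WW}
determined two families of values with large $k$. We give a short,
self-contained proof of their results, which read as follows.

\begin{theorem}\label{Thm1}
If $r$ is prime and the prime $p$ is a primitive root modulo $r$, then
$$
  g\left(\frac{p^{r-1}-1}{r},\,p^{r-1}\right)=\frac{(p-1)(r-1)}2 .
$$
\end{theorem}

\begin{theorem}\label{Thm2}
If, in addition, $p$ and $r$ are odd, then
$$
  g\left(\frac{p^{r-1}-1}{2r},\,p^{r-1}\right)=
  \begin{cases}
    \lfloor \frac{pr}4-\frac{p}{4r}\rfloor & \text{if } r<p;\\[2pt]
    \lfloor \frac{pr}4-\frac{r}{4p}\rfloor & \text{if } r\ge p.
  \end{cases}
$$
\end{theorem}

\emph{Remarks.} 1. Kononen \cite{Ko} extended both formulae from primes $r$ to
prime powers. Podest\'a and Videla \cite{PV2} recovered that extension from a
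reduction formula, with the two theorems above as input. We know of no earlier
proof of Theorem~\ref{Thm2} other than the one in \cite{WW}.

2. In \cite{WW}, the theorems are deduced from two extremal results on
$(\Zm)^r$, valid for arbitrary $m$ and $r$. We prove these in full as well
(Theorems \ref{ThmG} and \ref{ThmH}).

\medskip

Almost all the work in \cite{WW} goes into the second extremal result, which
gives the covering radius $H(m,r)$ of the repetition code of length $r$ over
$\Zm$ in the Lee metric. It takes eighteen lemmas, six propositions and a
corollary. The simplification here comes from the reciprocity law
$$
  H(m,r)=H(r,m),
$$
which we prove directly, by exchanging the colours of a two-coloured necklace.
This law turns the difficult upper bound of \cite{WW} into the easy one with
$m$ and $r$ exchanged. It also leaves only one nontrivial construction to be
made, and we make it by a single formula for even and odd $m$. The counting of
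local extrema, the case distinctions modulo $4$, the passage to the modulus
$2m$ and the reduction of large dimensions all disappear.

Section \ref{SecComb} states the extremal results. Section \ref{SecG} treats
the first one, whose original proof is already short. The reciprocity law and
the upper bound for $H(m,r)$ are in Section \ref{SecUpper}, the construction
is in Section \ref{SecCon}, and Section \ref{SecProof} completes the proofs.

\subsection*{Acknowledgement of sources}

The passage from $\F_q$ to $(\Zm)^r$ is that of \cite{WW}, where the approach
is credited to H.~Lenstra. From the same paper we take the averaging bound, the
use of antipodal points, and the idea of making the norms of the translates of
a vector zigzag in a narrow band. Two-coloured necklaces were used by
Elashvili, Jibladze and Pataraia \cite{EJP} to prove an enumerative
reciprocity law for cyclic groups. The choice of starting index in Section
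\ref{SecG} is the familiar one from the cycle lemma of Dvoretzky and Motzkin
\cite{DM}. The symmetry of $H$ can be read off afterwards from the formula in
\cite{WW}, but it is not used there, and we are not aware of an earlier direct
proof. No result of these papers is assumed below.

\section{A combinatorial reformulation}\label{SecComb}

Let $m,r\ge1$ be integers and put $\be=(1,\ldots,1)\in(\Zm)^r$. For $y\in\Zm$,
let $\bar y$ be its representative in $\{0,\ldots,m-1\}$. For a real number or
a residue class $y$, let $|y|_m$ be its distance from $m\Z$. A vector
$\bv\in(\Zm)^r$ has the two norms
$$
  \|\bv\|_1=\sum_i \bar v_i, \qquad \|\bv\|_2=\sum_i |v_i|_m ,
$$
the second being the \emph{Lee norm}. Set
$$
  \mu_\ell(\bv)=\min_{x\in\Zm}\|\bv-x\be\|_\ell \qquad (\ell=1,2).
$$
These numbers do not depend on the order of the coordinates. We want to find
$$
  G(m,r)=\max_{\bv\in(\Zm)^r}\mu_1(\bv)
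  \qquad\text{and}\qquad
  H(m,r)=\max_{\bv\in(\Zm)^r}\mu_2(\bv).
$$
In the language of \cite{WW}, a vector with $\|\bv\|_\ell=\mu_\ell(\bv)$ is
\emph{admissible}, so $G(m,r)$ and $H(m,r)$ are the largest norms of admissible
vectors.

Write $\eps(a)=0$ for even $a$ and $\eps(a)=1$ for odd $a$, and define
\begin{equation}\label{EqH}
  h(m,r)=\left\lfloor \frac{mr}4-
     \max\left\{\eps(m)\frac{r}{4m},\ \eps(r)\frac{m}{4r}\right\}
     \right\rfloor .
\end{equation}

\begin{theorem}\label{ThmG}
For all $m,r\ge1$, we have $G(m,r)=\frac12\bigl(mr-m-r+\gcd(m,r)\bigr)$.
\end{theorem}

\begin{theorem}\label{ThmH}
For all $m,r\ge1$, we have $H(m,r)=h(m,r)$.
\end{theorem}

The function $h$ is the one defined by five cases in \cite[Section~2]{WW}.
Indeed, \eqref{EqH} gives $mr/4$ if $m$ and $r$ are even,
$\lfloor\frac{mr}4-\frac r{4m}\rfloor$ if $m$ is odd and $r>m$, and
$\lfloor\frac{mr}4-\frac m{4r}\rfloor$ if $r$ is odd and $r\le m$. In the other
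two cases the smaller of $m$ and $r$ is even and the larger is odd. Then
$\frac{mr}4\in\frac12\Z$ and the maximum in \eqref{EqH} lies strictly between
$0$ and $\frac14$, so that $h(m,r)=\lfloor\frac{mr}4-\frac12\rfloor$, as in
\cite{WW}.

\section{Proof of Theorem \ref{ThmG}}\label{SecG}

List the least residues of the coordinates of $\bv$ as
$a_0\le\cdots\le a_{r-1}$, and extend the list to all integer indices by
$a_{i+r}=a_i+m$. Put
$$
  D_j=\sum_{i=0}^{r-1}(a_{j+i}-a_j).
$$
Then $\mu_1(\bv)=\min_j D_j$. For on the one hand, the terms of $D_j$ are
nonnegative representatives of the coordinates of $\bv-a_j\be$, so
$\mu_1(\bv)\le D_j$. On the other hand, given $x\in\Z$, take the least $j$ with
$a_j\ge x$. Then $a_j,\ldots,a_{j+r-1}$ lie in $[x,x+m)$, so
$\|\bv-x\be\|_1\ge D_j$.

If $j$ maximises the periodic sequence $a_j-jm/r$, then
$a_{j+i}-a_j\le\lfloor im/r\rfloor$ for all $i$. For the vector with
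$a_i=\lfloor im/r\rfloor$, the opposite inequality holds for all $i$ and $j$.
Hence
$$
  G(m,r)=\sum_{i=0}^{r-1}\left\lfloor\frac{im}r\right\rfloor
        =\frac{m(r-1)}2-\frac{r-d}2, \qquad d=\gcd(m,r),
$$
because the fractional part of $im/r$ takes each of the values
$0,\frac dr,\ldots,\frac{r-d}r$ exactly $d$ times. \qed

\section{Reciprocity and upper bounds}\label{SecUpper}

We first describe $\mu_2$ in a way that treats $m$ and $r$ alike. An
\emph{$(m,r)$-word} is a string of $m$ white and $r$ black letters. Its
\emph{rotations} are the words obtained by repeatedly moving the first letter
to the end.

To an $(m,r)$-word $W$ we attach the vector $\bv(W)\in(\Zm)^r$ whose $i$th
coordinate is the number of white letters before the $i$th black letter.
Up to the order of its coordinates, every vector arises in this way. Moving a
black letter from the front to the end only permutes the coordinates, since
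$0\equiv m$. Moving a white letter subtracts $\be$. So, up to order, the
rotations of $W$ give exactly the vectors $\bv(W)-x\be$ with $x\in\Zm$.

\begin{defi}
For a string $A$, let $I(A)$ count the pairs consisting of a white letter of
$A$ and a later black letter of $A$. Let $J(A)$ count the pairs consisting of a
black letter and a later white letter. The \emph{cost} of a word $W$ is
$$
  \kappa(W)=\min\{\,I(A)+J(B) : AB \text{ is a rotation of } W\,\},
$$
where $A$ or $B$ may be empty.
\end{defi}

\begin{lemma}\label{LemCost}
Every $(m,r)$-word $W$ satisfies $\kappa(W)=\mu_2(\bv(W))$.
\end{lemma}

\begin{proof}
Fix a rotation $U$ of $W$ and split it as $U=AB$. Consider a black letter with
$a$ white letters before it in $U$. It contributes $a$ to $I(A)+J(B)$ if it
lies in $A$, and $m-a$ if it lies in $B$. Its contribution to $\|\bv(U)\|_2$
is $\min\{a,m-a\}$. Thus
$$
  I(A)+J(B)\ge\|\bv(U)\|_2 .
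$$
Equality holds when $A$ ends with the $\lceil m/2\rceil$th white letter of $U$,
for then $a<m/2$ in $A$ and $a\ge m/2$ in $B$. Now minimise over $U$.
\end{proof}

\begin{prop}[Reciprocity]\label{PropRec}
For all $m,r\ge1$, we have $H(m,r)=H(r,m)$.
\end{prop}

\begin{proof}
By Lemma \ref{LemCost}, $H(m,r)$ is the largest cost of an $(m,r)$-word.
Exchanging the colours gives a bijection $W\mapsto W^*$ from $(m,r)$-words to
$(r,m)$-words. Now $AB$ is a rotation of $W$ if and only if $B^*A^*$ is a
rotation of $W^*$, and
$$
  I(B^*)+J(A^*)=J(B)+I(A).
$$
Therefore $\kappa(W^*)=\kappa(W)$.
\end{proof}

\begin{prop}\label{PropUpper}
For all $m,r\ge1$, we have $H(m,r)\le h(m,r)$.
\end{prop}

\begin{proof}
As $\sum_{y\in\Zm}|y|_m=(m^2-\eps(m))/4$, the mean of $\|\bv-x\be\|_2$ over
$x\in\Zm$ is $r(m^2-\eps(m))/(4m)$ for every $\bv$. Hence
$$
  H(m,r)\le\frac{mr}4-\eps(m)\frac r{4m}.
$$
By Proposition \ref{PropRec}, the same bound holds with $m$ and $r$ exchanged
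on the right. Since $H(m,r)$ is an integer, the result follows.
\end{proof}

\section{Constructions}\label{SecCon}

Both constructions use the identity
\begin{equation}\label{EqAnti}
  |y|_m+\left|y+\tfrac m2\right|_m=\tfrac m2 \qquad (y\in\mathbb{R}).
\end{equation}
It says that on a circle of length $m$, the distances from a point to two
antipodal points add up to $m/2$. Since $y$ is real, it is available for odd
$m$ too.

\subsection{Even dimension, even modulus}

\begin{prop}\label{PropEven}
If $m$ and $r$ are even, then $H(m,r)\ge mr/4$.
\end{prop}

\begin{proof}
Let $\bv$ have $r/2$ coordinates $0$ and $r/2$ coordinates $m/2$. By
\eqref{EqAnti}, $\|\bv-x\be\|_2=mr/4$ for every $x$.
\end{proof}

\subsection{Odd dimension}

For $r=2n+1$, we take $n+1$ points on one half of the circle, together with the
antipodes of the $n$ midpoints between neighbouring points.

\begin{prop}\label{PropOdd}
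Let $r$ be odd, and suppose that $m$ is even or $m\ge r$. Then
$$
  H(m,r)\ge\left\lfloor\frac{mr}4-\frac m{4r}\right\rfloor .
$$
\end{prop}

\begin{proof}
Write $r=2n+1$ and $\eps=\eps(m)$. The hypothesis says that $m/r\ge\eps$. Put
$$
  b=\left\lfloor\frac{mr}4-\frac m{4r}\right\rfloor
   =\left\lfloor\frac n2\Bigl(m+\frac mr\Bigr)\right\rfloor,
  \qquad s=2b-nm, \qquad c=mr-4b=m-2s .
$$
The first expression for $b$ gives $c\ge m/r\ge\eps$. The second gives
$n(m+\eps)\le 2b\le n(m+m/r)$, because $n(m+\eps)/2$ is an integer. Hence
$n\eps\le s\le nc$, and the integers
$$
  s_j=\min\{\,jc,\ s-(n-j)\eps\,\} \qquad (0\le j\le n)
$$
satisfy
\begin{equation}\label{EqGaps}
  s_0=0, \qquad 0\le s_j-s_{j-1}\le c, \qquad s_n=s=\tfrac m2-\tfrac c2 .
\end{equation}
Modulo $2$ we have $c\equiv\eps\equiv m$ and $s\equiv nm$, so $s_j\equiv jm$.
Thus, if $t_j=(s_{j-1}+s_j)/2$, then $t_j+m/2$ is an integer, and we may define
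$$
  \bv=\bigl(s_0,\ldots,s_n,\ t_1+\tfrac m2,\ldots,t_n+\tfrac m2\bigr)
  \in(\Zm)^r .
$$
Let $N(x)=\sum_i|v_i-x|_m$ for real $x$. It suffices to show that $N(x)\ge b$
for all $x$.

First let $0\le x\le m/2$. All $s_j$ and $t_j$ lie in this interval as well, so
\eqref{EqAnti} gives, with ordinary absolute values,
$$
  N(x)=\frac{nm}2+\sum_{j=0}^n|x-s_j|-\sum_{j=1}^n|x-t_j| .
$$
In particular, $N(0)=(nm+s)/2=b$. Since
$s_0\le t_1\le s_1\le\cdots\le t_n\le s_n$, the function $N$ has slope $1$ on
each interval $(s_{j-1},t_j)$, slope $-1$ on each $(t_j,s_j)$, and slope $1$ on
$(s_n,m/2)$. The distance from $x$ to the nearest $s_j$ has the same slopes and
vanishes at $0$. Therefore
$$
  N(x)=b+\min_j|x-s_j| \qquad (0\le x\le\tfrac m2).
$$
By \eqref{EqGaps}, this minimum is at most $c/2$, so on this half of the circle
$$
  b\le N(x)\le b+\tfrac c2=\tfrac{mr}2-b .
$$
On the other half, \eqref{EqAnti} gives
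$N(x+\frac m2)=\frac{mr}2-N(x)\ge b$.
\end{proof}

For example, $m=13$ and $r=5$ give $b=15$ and $\bv=(0,3,4,8,10)$. Its word is
$\bullet\,{\circ}^3\bullet{\circ}\bullet{\circ}^4\bullet{\circ}^2\bullet{\circ}^3$.
Exchanging the colours yields the vector
$$
  (1,1,1,2,3,3,3,3,4,4,0,0,0)\in(\Z/5\Z)^{13},
$$
whose five translates have Lee norms $15,16,17,15,15$. These two vectors attain
$H(13,5)=H(5,13)=15$.

\section{Proof of Theorems \ref{ThmH}, \ref{Thm1}, and \ref{Thm2}}
\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmH}]
By Proposition \ref{PropUpper}, it remains to show that $H(m,r)\ge h(m,r)$.
Both sides are symmetric in $m$ and $r$, so we may assume that
$$
  \eps(r)\frac mr\ge\eps(m)\frac rm .
$$
If $r$ is even, this forces $m$ to be even, and Proposition \ref{PropEven}
applies. If $r$ is odd, then $m$ is even or $m\ge r$, and
$h(m,r)=\lfloor\frac{mr}4-\frac m{4r}\rfloor$. So Proposition \ref{PropOdd}
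applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Put $q=p^{r-1}$ and choose $\xi\in\F_q^*$ of order $r$. The degree of $\xi$
over $\F_p$ is the order of $p$ modulo $r$, namely $r-1$. Hence the linear map
$$
  \varphi:(\Z/p\Z)^r\to\F_q, \qquad
  \varphi(\bv)=\sum_{i=1}^r v_i\xi^i,
$$
is onto. Its kernel has dimension one and contains $\be$, so the preimages of
$\varphi(\bv)$ are the vectors $\bv-x\be$.

For $k=(q-1)/r$, the nonzero $k$th powers are $\xi,\ldots,\xi^r$. A sum in
which $\xi^i$ occurs $n_i$ times equals $\varphi(\bv)$ exactly when
$(n_1,\ldots,n_r)\equiv\bv-x\be\pmod p$ for some $x$. The shortest such sum has
$\mu_1(\bv)$ terms. Thus $g(k,q)=G(p,r)$, which is $(p-1)(r-1)/2$ by Theorem
\ref{ThmG}, since $p\ne r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Keep $q$, $\xi$ and $\varphi$ as above. As $p$ and $r$ are odd, $2r$ divides
$q-1$, and for $k=(q-1)/(2r)$ the nonzero $k$th powers are
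$\pm\xi,\ldots,\pm\xi^r$. The least number of terms $\pm1$ with sum
$y\in\Z/p\Z$ is $|y|_p$. So the shortest representation of $\varphi(\bv)$ has
$\mu_2(\bv)$ terms, and Theorem \ref{ThmH} gives
$$
  g(k,q)=H(p,r)=\left\lfloor\frac{pr}4-
     \max\left\{\frac r{4p},\frac p{4r}\right\}\right\rfloor . \qedhere
$$
\end{proof}

\end{document}
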